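\documentclass[11pt]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\se}{\mathsf e}

\begin{document}

\title[Schr\"odinger-Poisson systems in the whole range of exponents]{Nonlinear Schr\"odinger-Poisson systems with vanishing or coercive charge: the whole range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
-\Delta u+u+\lambda^2\Big(\frac1{\omega|x|^{N-2}}\star\rho u^2\Big)\rho(x)u=|u|^{q-1}u,\qquad x\in\R^N,
\]
with a nonnegative, locally bounded charge $\rho$. If $\rho$ vanishes on a region and stays away from zero outside a set of finite measure, we obtain for large $\lambda$ a positive mountain-pass solution and arbitrarily many further solutions, for every $N\ge3$ and every $q\in(1,2^*-1)$. Dutko, Mercuri and Tyler found groundstates in this setting for $N=3$ and $q\ge3$. We show that their bound on $q$ is sharp: for $q<3$ there is a smooth admissible $\rho$ such that, for every $\lambda$, the energy of positive solutions is unbounded below. For coercive $\rho$ and $q\in(2,2^*-1)$ we find a positive mountain-pass solution and infinitely many high energy solutions. This holds for almost every $\lambda$ with no further hypothesis, and for every $\lambda$ under a mild condition at infinity.
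\end{abstract}
\maketitle

\section{Introduction}

\noindent Our subject is the Schr\"odinger-Poisson equation
\begin{equation}\label{E}\tag{$\mathcal E$}
-\Delta u+u+\lambda^2\rho(x)\phi_u u=|u|^{q-1}u\quad\text{in }\R^N,\qquad \phi_u=\frac1{\omega|x|^{N-2}}\star\rho u^2 .
\end{equation}
Here $N\ge3$, $\omega=(N-2)|\mathbb S^{N-1}|$, $\lambda>0$ and $1<q<2^*-1$, with $2^*=2N/(N-2)$. The charge $\rho$ is always nonnegative and locally bounded. Following Dutko, Mercuri and Tyler \cite{DMT}, we distinguish a \emph{vanishing case} and a \emph{coercive case}:
\begin{enumerate}
\item[$(\rho_1)$] $\rho^{-1}(0)$ has an interior point, and $|\{\rho\le\overline M\}|<\infty$ for some $\overline M>0$;
\item[$(\rho_2)$] $|\{\rho\le M\}|<\infty$ for all $M>0$.
\end{enumerate}
Write $p=q+1$, $\|\cdot\|$ for the norm of $H^1(\R^N)$ and $\|\cdot\|_s$ for that of $L^s(\R^N)$. Set
\[
\B(f,g)=\iint\frac{\rho(x)f(x)\,\rho(y)g(y)}{\omega|x-y|^{N-2}}\,dx\,dy,\qquad D(u)=\B(u^2,u^2).
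\]
The energy space is $E=\{u\in H^1(\R^N):D(u)<\infty\}$, with any of the equivalent norms given by $\|u\|_\lambda^2=\|u\|^2+\lambda D(u)^{1/2}$. By a solution we mean a critical point in $E$ of
\[
I_\lambda(u)=\frac12\|u\|^2+\frac{\lambda^2}4D(u)-\frac1p\|u\|_p^p .
\]
A \emph{groundstate} is a nontrivial solution whose energy is least among all nontrivial solutions. A \emph{mountain-pass solution} is a solution at the level
\[
c_\lambda=\inf\Big\{\max_{[0,1]}I_\lambda\circ\gamma:\ \gamma\in C([0,1],E),\ \gamma(0)=0,\ I_\lambda(\gamma(1))<0\Big\}.
\]

For $q<3$ the Coulomb term is of higher order than the local nonlinearity, and the usual proof that Palais-Smale sequences are bounded breaks down. For constant $\rho$ and $q>2$, Ruiz \cite{Ruiz} and Ambrosetti and Ruiz \cite{AR} overcame this by means of the Pohozaev identity. The same identity was used by Mercuri and Tyler \cite{MT} for nonradial charges satisfying, on the whole of $\R^N$,
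\begin{equation}\label{poh}
\rho\in W^{1,1}_{\rm loc},\qquad x\cdot\nabla\rho\ge k\rho\quad\text{for some }k>-\beta,\qquad\text{where }\beta:=\frac{2(q-2)}{q-1}.
\end{equation}
Bounded charges and small $\lambda$ are treated in \cite{SWF}, and recent scaling methods for constant charges in \cite{MMP}. Conditions $(\rho_1)$ and $(\rho_2)$ originate in the work of Bartsch and Wang \cite{BW} on Schr\"odinger operators; see \cite{JZ} for Schr\"odinger-Poisson systems with a steep well in the linear potential.

The closest results are those of \cite{DMT}. Under $(\rho_1)$, their Theorem 1.1 gives a positive groundstate for $N=3$, $q\in[3,5)$ and large $\lambda$. Under $(\rho_2)$, they find mountain-pass solutions and groundstates if $q\ge3$, or if $q>2$ and \eqref{poh} holds. They find infinitely many solutions if $q>3$, or if $q>2$ and $\rho$ is homogeneous of a suitable degree.

\subsection{Main Results}
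In the vanishing case we reach all subcritical exponents and all dimensions, assuming nothing beyond $(\rho_1)$.

\begin{theorem}[\textbf{All subcritical exponents under $(\rho_1)$}]\label{T1}
Let $N\ge3$, $q\in(1,2^*-1)$, and assume $(\rho_1)$. Given $R>0$ and $n\in\N$, there is $\lambda_*>0$ such that for all $\lambda\ge\lambda_*$:
\begin{enumerate}[label=(\roman*)]
\item \eqref{E} has a positive mountain-pass solution $u_\lambda$;
\item every nontrivial solution $v$ with $\|v\|\le R$ satisfies $I_\lambda(v)\ge I_\lambda(u_\lambda)$;
\item \eqref{E} has at least $n$ pairs $\pm u$ of solutions with distinct positive energies.
\end{enumerate}
If $q\ge3$, or if $q>2$ and \eqref{poh} holds, then $u_\lambda$ is a groundstate for all large $\lambda$.
\end{theorem}

The case $q\ge3$ of the last assertion is the existence statement of \cite[Theorem 1.1]{DMT}. Part (i) also shows that $c_\lambda$ is critical for $q=3$, which was left undecided there. Our threshold $\lambda_*$ depends on $\rho$ and is not explicit. The proof truncates the Coulomb term, a device that goes back to \cite{JL,Ki}, where it is used for small coupling. Here the truncation becomes inactive for large coupling.

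One would like to drop the restriction $\|v\|\le R$ in (ii). This is impossible.

\begin{theorem}[\textbf{No groundstates for $q<3$}]\label{T2}
Let $N=3,4,5$ and $1<q<\min\{3,2^*-1\}$. There is a nonnegative $\rho\in C^\infty(\R^N)$, satisfying both $(\rho_1)$ and $(\rho_2)$, such that:
\begin{enumerate}[label=(\roman*)]
\item for every $\lambda>0$, \eqref{E} has positive solutions $u_j$ with $I_\lambda(u_j)\to-\infty$, and hence no groundstate;
\item $I_1$ has an unbounded Palais-Smale sequence at every real level.
\end{enumerate}
\end{theorem}

Thus $q\ge3$ is exactly the range in which $(\rho_1)$ or $(\rho_2)$ alone produces groundstates in these dimensions. In particular, the positive lower bound for the energy of nontrivial solutions mentioned in the introduction of \cite{DMT} needs a restriction such as $q\ge3$ or \eqref{poh}. Part (ii) answers negatively, for general charges, the question recalled there on the boundedness of Palais-Smale sequences for $q\in(2,3)$. The construction starts from constant multiples of a solution of a local equation, a trick familiar from Kirchhoff problems \cite{ACM}.

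In the coercive case, for $2<q<3$, we consider two alternative conditions. Neither restricts $\rho$ on bounded sets.
\begin{enumerate}
\item[$(\rho_3)$] Condition \eqref{poh} holds outside some ball.
\item[$(\rho_4)$] $N=3$, $\rho$ is positive and locally Lipschitz outside some ball, and $|\nabla\rho|=o(\rho^{1+1/\beta})$ as $|x|\to\infty$.
\end{enumerate}
Condition $(\rho_4)$ involves no monotonicity. Since $\beta<1$, for coercive $\rho$ the growth condition in it holds as soon as $|\nabla\rho|\le C\rho^2$ near infinity. An example violating $(\rho_3)$ is $\rho=(1+|x|^2)(2+\sin x_1)$.

\begin{theorem}[\textbf{Infinitely many high energy solutions under $(\rho_2)$}]\label{T3}
Let $N=3,4,5$, $q\in(2,2^*-1)$, and assume $(\rho_2)$. For almost every $\lambda>0$, \eqref{E} has a positive mountain-pass solution and a sequence of solutions $\pm u_m$ with $I_\lambda(u_m)\to+\infty$. The same holds for every $\lambda>0$ if $q\ge3$, or if $(\rho_3)$ holds, or if $(\rho_4)$ holds.
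\end{theorem}

This removes the homogeneity assumption from \cite[Theorem 1.6]{DMT}. The range of $q$ is optimal, by the nonexistence results of \cite[Section 2.3]{DMT}. The main ingredient is the following estimate, in which the Morse index takes the place of the Pohozaev identity on bounded sets.

\begin{theorem}[\textbf{A priori bound from the Morse index}]\label{T4}
Let $N=3,4,5$ and $2<q<\min\{3,2^*-1\}$. Assume $(\rho_2)$ and one of $(\rho_3)$, $(\rho_4)$. Given $m\in\N$ and a compact set $\Lambda\subset(0,\infty)$, there are $\delta_*,K_*>0$ such that
\[
I_\lambda(u)\ge\delta_*\|u\|_p^p-K_*
\]
for every $\lambda\in\Lambda$ and every solution $u$ of Morse index at most $m$.
\end{theorem}

Bounds through the Morse index go back to Bahri and Lions \cite{BL}. We combine Theorem \ref{T4} with the monotonicity trick of Struwe and Jeanjean \cite{St,Je} and with index estimates of the type found in \cite{LS}. Such a combination is developed for constrained problems in Hilbert spaces in \cite{BCJS}. As $E$ need not be a Hilbert space, we give a direct finite-dimensional argument.

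We do not know whether, for $2<q<3$, the exceptional set of $\lambda$ in Theorem \ref{T3} is empty under $(\rho_2)$ alone. The charge in Theorem \ref{T2} is unbounded, and that theorem says nothing about $\rho\equiv1$.

\subsection{Outline}
Section \ref{S2} collects the functional and min-max tools. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, Theorem \ref{T4} in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}. The Appendix contains the proof of a Pohozaev-type inequality.

\section{Preliminaries}\label{S2}

\subsection{Functional setting}
By \cite[Section 2.1]{DMT}, $E$ is a separable reflexive Banach space and
\begin{equation}\label{CS}
\int\rho|u|^3\le\|\nabla u\|_2\,D(u)^{1/2},\qquad u\in E.
\end{equation}
The form $\B$ is positive semidefinite and $|\B(uv,wz)|^4\le D(u)D(v)D(w)D(z)$. Hence $I_\lambda\in C^2(E)$. The \emph{Morse index} of a solution $u$ is the supremum of the dimensions of the subspaces of $E$ on which
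\begin{equation}\label{hess}
I_\lambda''(u)[v,v]=\|v\|^2+\lambda^2\int\rho\phi_uv^2+2\lambda^2\B(uv,uv)-q\int|u|^{q-1}v^2
\end{equation}
is negative definite. Every solution satisfies
\begin{equation}\label{neh}
\|u\|^2+\lambda^2D(u)=\|u\|_p^p,\qquad I_\lambda(u)=\Big(\frac12-\frac1p\Big)\|u\|^2-\Big(\frac1p-\frac14\Big)\lambda^2D(u).
\end{equation}
We write $\Psi_\lambda(u)=\frac12\|u\|^2+\frac{\lambda^2}4D(u)$. The letter $c$ denotes positive constants which may change from line to line.

\begin{lemma}[\textbf{Strong monotonicity}]\label{mono}
For $u,v\in E$,
\[
\langle\Psi_\lambda'(u)-\Psi_\lambda'(v),u-v\rangle\ge\|u-v\|^2+\tfrac{\lambda^2}4D(u-v).
\]
\end{lemma}
\begin{proof}
With $a=(u+v)/2$ and $d=(u-v)/2$,
\[
\B(u^2,ud)-\B(v^2,vd)=2\B(a^2+d^2,d^2)+4\B(ad,ad)\ge2D(d)=\tfrac18D(u-v).\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Control where $\rho$ is large}]\label{tail}
There are $c,\vartheta>0$, depending only on $N$ and $p$, such that
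\[
\|u\|_{L^p(\{\rho>M\})}\le c(M\lambda)^{-\vartheta}\|u\|_\lambda\qquad\text{for all }u\in E\text{ and }M,\lambda>0 .
\]
If $|\{\rho\le M\}|<\infty$, the restriction $H^1(\R^N)\to L^p(\{\rho\le M\})$ is compact. In particular, under $(\rho_2)$ the embedding $E\subset L^p(\R^N)$ is compact.
\end{lemma}
\begin{proof}
By \eqref{CS}, $\int_{\{\rho>M\}}|u|^3\le(M\lambda)^{-1}\|u\|_\lambda^3$. Interpolate with $L^2$ if $p<3$, and with $L^{2^*}$ if $p>3$. The second assertion follows from Rellich's theorem and H\"older's inequality, since $|\{\rho\le M\}\setminus B_R|\to0$ as $R\to\infty$.
\end{proof}

The two lemmas show that, under $(\rho_2)$,
\begin{equation}\label{Splus}
u_n\rightharpoonup u,\quad\lambda_n\to\lambda>0,\quad I_{\lambda_n}'(u_n)(u_n-u)\to0\qquad\Longrightarrow\qquad u_n\to u\text{ in }E.
\end{equation}

\subsection{Regularity and positivity}
By Kato's inequality, a solution satisfies $-\Delta|u|\le|u|^{p-2}|u|$. Since $p/(p-2)>N/2$, the local maximum principle \cite[Theorem 4.1]{HL} gives
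\begin{equation}\label{moser}
\sup_{B_{r/2}(y)}u^2\le c\,r^{-N}\int_{B_r(y)}u^2 ,
\end{equation}
where $c$ depends only on $N$, $p$ and an upper bound for
\[
\Theta(y,r):=r^\alpha\int_{B_r(y)}|u|^p,\qquad\alpha:=\frac{2p}{p-2}-N>0 .
\]
Hence $u,\phi_u\in W^{2,s}_{\rm loc}$ for all $s<\infty$. By the strong maximum principle, nontrivial nonnegative solutions are positive.

\subsection{A Pohozaev-type inequality}
The next lemma is proved in the Appendix.

\begin{lemma}[\textbf{Variation along a vector field}]\label{PL}
Let $u$ be a solution and $X:\R^N\to\R^N$ a Lipschitz map. Suppose that $\rho\in W^{1,1}_{\rm loc}$ near the support of $X$, and that $X\cdot\nabla\rho\ge g\rho$ with $g\in L^\infty$. Then
\begin{multline*}
\int\Big[\frac{\operatorname{div}X}2\Big(|\nabla u|^2+u^2+\lambda^2\rho\phi_uu^2-\frac2p|u|^p\Big)-\nabla u\cdot DX\,\nabla u+\frac{\lambda^2}2g\rho\phi_uu^2\Big]\\
\le\frac{(N-2)\lambda^2}4\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,\frac{\rho u^2(x)\,\rho u^2(y)}{\omega|x-y|^{N-2}}\,dx\,dy .
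\end{multline*}
\end{lemma}

Let $3<p<4$ and $k>-\beta$. Put $a_k=\frac{N+2+2k}4-\frac Np$ and $a_*=\frac Np-\frac{N-2}2>0$. A computation gives
\[
a_k\Big(\frac12-\frac1p\Big)-a_*\Big(\frac1p-\frac14\Big)=\frac{(p-2)(k+\beta)}{4p}>0 .
\]
So $a_k>0$, and by \eqref{neh} there are $\delta_0,c>0$, depending only on $N,p,k$, such that every solution satisfies
\begin{equation}\label{alg}
I_\lambda(u)\ge\delta_0\|u\|_p^p-c\big(a_k\lambda^2D(u)-a_*\|u\|^2\big).
\end{equation}
Under \eqref{poh}, Lemma \ref{PL} with $X=x$, together with \eqref{neh}, shows that the last bracket is nonpositive.

\subsection{Min-max setting}
Let $h(s)=s$ for $0\le s\le1$ and $h(s)=2\sqrt s-1$ for $s\ge1$. The truncated functional
\[
J_\lambda(u)=\frac12\|u\|^2+\frac14h\big(\lambda^2D(u)\big)-\frac1p\|u\|_p^p
\]
is of class $C^1$, and $J_\lambda\le I_\lambda$. Let $\mathbb B^m$ be the closed unit ball of $\R^m$. For $F=I_\lambda$ or $F=J_\lambda$ we set
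\[
\Gamma_m(F)=\{\gamma\in C(\mathbb B^m,E):\gamma\text{ odd},\ F\circ\gamma<0\text{ on }\partial\mathbb B^m\},\qquad c_m(F)=\inf_{\gamma\in\Gamma_m(F)}\max F\circ\gamma .
\]
These levels are nondecreasing in $m$, and $c_1(I_\lambda)=c_\lambda$. Every admissible $\gamma$ crosses a small sphere of $H^1$ on which $J_\lambda$ has a positive lower bound, so $0<c_m(J_\lambda)\le c_m(I_\lambda)$.

Let $F^+$ be obtained from $F$ by replacing $\|u\|_p^p$ with $\|u_+\|_p^p$. Its critical points are nonnegative. Since $F^+\ge F$ and $F^+(|u|)=F(u)$, its mountain-pass level is $c_1(F)$.

\begin{lemma}[\textbf{Bounds for the levels}]\label{lev}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Under $(\rho_1)$, $c_m(I_\lambda)\le\bar c_m$ for some finite $\bar c_m$ independent of $\lambda$.
\item If $q>2$, then $c_m(I_\lambda)<\infty$.
\item For each $L>0$ there is $\Lambda_L$ with the following property. If $|\{\rho\le M\}|<\infty$, there is $m$, independent of $\lambda$, such that $c_m(J_\lambda)\ge L$ whenever $M\lambda\ge\Lambda_L$.
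\end{enumerate}
\end{lemma}
\begin{proof}
(i) Map $\mathbb B^m$ linearly onto a large ball in an $m$-dimensional space of test functions supported in $\rho^{-1}(0)$.

(ii) For $v\in C_c^\infty(B_1)$ and $t\ge1$, the function $v_t=t^2v(t\,\cdot)$ satisfies
\[
I_\lambda(v_t)\le c\,t^{6-N}(\|v\|^2+\|v\|^4)-\tfrac1pt^{2p-N}\|v\|_p^p .
\]
As $2p>6$, for large $t$ this is negative on the unit sphere of a given $m$-dimensional space.

(iii) Let $r^2=4L+1$ and $\varepsilon>0$. By Lemma \ref{tail} there is a closed subspace $W\subset H^1$ of finite codimension, independent of $\lambda$, such that $\|u\|_p\le\varepsilon\|u\|_\lambda$ on $W\cap E$ whenever $M\lambda$ exceeds a constant depending on $\varepsilon$. Choose $\varepsilon=\varepsilon(L)$ so small that $\frac1p\|u\|_p^p\le c(\varepsilon r)^{p-2}\|u\|^2\le\frac14\|u\|^2$ for $u\in W$ with $\|u\|_\lambda\le r$. For such $u$,
\[
J_\lambda(u)\ge\tfrac14\big(\|u\|^2+h(\lambda^2D(u))\big)\ge\max\big\{0,\tfrac14(\|u\|_\lambda^2-1)\big\}.
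\]
Let $m>\operatorname{codim}W$ and $\gamma\in\Gamma_m(J_\lambda)$. By the Borsuk-Ulam theorem, $\gamma(z)\in W$ for some $z$ on the boundary of $\{|z|<1:\|\gamma(z)\|_\lambda<r\}$. Then $J_\lambda(\gamma(z))\ge0$, so $|z|<1$. Therefore $\|\gamma(z)\|_\lambda=r$ and $J_\lambda(\gamma(z))\ge L$.
\end{proof}

\section{The vanishing case}\label{S3}
\noindent In this section we assume $(\rho_1)$.

\begin{lemma}[\textbf{Palais-Smale condition for the truncated functional}]\label{PS}
For each $b>0$ there is $R_b\ge1$, independent of $\lambda$, such that the critical points of $J_\lambda$ and $J_\lambda^+$ at levels at most $b$ satisfy $\|u\|_\lambda\le R_b$. For large $\lambda$, both functionals satisfy the Palais-Smale condition at these levels.
\end{lemma}
\begin{proof}
We treat $J_\lambda$; the proof for $J_\lambda^+$ is the same. With $s=\lambda^2D(u)$,
\[
J_\lambda(u)-\frac1pJ_\lambda'(u)u=\Big(\frac12-\frac1p\Big)\|u\|^2+\frac{h(s)}4-\frac{sh'(s)}p\ge\Big(\frac12-\frac1p\Big)\|u\|_\lambda^2-1 .
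\]
So a Palais-Smale sequence at a level at most $b$ satisfies $\limsup\|u_n\|_\lambda\le R_b$. Assume $u_n\rightharpoonup u$ and put $w_n=u_n-u$. The numbers $\lambda_n^2=h'(\lambda^2D(u_n))\lambda^2$ stay between positive constants, and $J_\lambda'(u_n)=I_{\lambda_n}'(u_n)$. Lemma \ref{mono} gives
\[
\|w_n\|^2+\frac{\lambda_n^2}4D(w_n)\le c\int\big(|u|^{p-2}+|w_n|^{p-2}\big)w_n^2+o(1)\le c\|w_n\|_p^{p-2}\|w_n\|^2+o(1).
\]
By Lemma \ref{tail}, $\limsup\|w_n\|_p\le cR_b(\overline M\lambda)^{-\vartheta}$. For large $\lambda$ the right-hand side can therefore be absorbed, and $w_n\to0$ in $E$.
\end{proof}

\begin{lemma}[\textbf{The Coulomb energy vanishes as $\lambda\to\infty$}]\label{small}
Given $R,\varepsilon>0$, for all large $\lambda$ every solution with $\|u\|\le R$ satisfies $\lambda^2D(u)\le\varepsilon\|u\|^2$.
\end{lemma}
\begin{proof}
By \eqref{neh}, nontrivial solutions satisfy $\|u\|\ge c$ with $c$ independent of $\lambda$. So it suffices to consider solutions $u_n\rightharpoonup u$ in $H^1$ with $\lambda_n\to\infty$, and to show that $\lambda_n^2D(u_n)\to0$.

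By \eqref{neh} this quantity is bounded, so Fatou's lemma gives $\rho u=0$ almost everywhere. Thus $\|u_n-u\|_{\lambda_n}$ is bounded, and $u_n\to u$ in $L^p$ by Lemma \ref{tail}. When the equation for $u_n$ is tested with $u$, the Coulomb term is absent, and in the limit $\|u\|^2=\|u\|_p^p$. Hence $\|u_n\|^2+\lambda_n^2D(u_n)=\|u_n\|_p^p\to\|u\|^2$. The claim follows from $\liminf\|u_n\|\ge\|u\|$.
\end{proof}

\begin{lemma}[\textbf{Comparison with the mountain-pass level}]\label{ray}
There is $\varepsilon_p>0$ such that every nontrivial solution with $\lambda^2D(u)\le\varepsilon_p\|u\|^2$ satisfies $I_\lambda(u)\ge c_\lambda$.
\end{lemma}
\begin{proof}
Let $\varepsilon=\lambda^2D(u)/\|u\|^2$. By \eqref{neh}, $I_\lambda(tu)=\|u\|^2g_\varepsilon(t)$, where $g_\varepsilon(t)=\frac{t^2}2+\frac{\varepsilon t^4}4-\frac{(1+\varepsilon)t^p}p$. Fix $t_1$ with $g_0(t_1)<0$. On $[0,t_1]$ the function $g_0$ has a unique maximum, at $t=1$, and it is nondegenerate. Since $g_\varepsilon'(1)=0$ and $g_\varepsilon\to g_0$ in $C^2([0,t_1])$, for small $\varepsilon$ we have $g_\varepsilon(t_1)<0$ and $\max_{[0,t_1]}g_\varepsilon=g_\varepsilon(1)$.
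\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Fix $b>0$, and let $u$ be a critical point of $J_\lambda$ or $J_\lambda^+$ at a level at most $b$. Put $s=\lambda^2D(u)$. Then $u$ solves \eqref{E} with $\lambda^2$ replaced by $h'(s)\lambda^2\ge R_b^{-2}\lambda^2$. For large $\lambda$, Lemma \ref{small} gives $sh'(s)<1$, which forces $s<1$. So $u$ solves \eqref{E} itself, and its level is $I_\lambda(u)$.

Part (ii), with $c_\lambda$ in place of $I_\lambda(u_\lambda)$, follows from Lemmas \ref{small} and \ref{ray}. Now take $b=\bar c_1$. By Lemma \ref{PS} and the Mountain-Pass Theorem, $J_\lambda^+$ has a critical point $u_\lambda$ at the level $c_1(J_\lambda)\le c_\lambda$. It is a positive solution with $\|u_\lambda\|\le R_b$, so also $I_\lambda(u_\lambda)\ge c_\lambda$. This proves (i) and (ii).

For (iii), let $m_1=1$, and let $m_{i+1}$ be given by Lemma \ref{lev}(iii) with $L=\bar c_{m_i}+1$ and $M=\overline M$. For large $\lambda$,
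\[
0<c_{m_1}(J_\lambda)<\dots<c_{m_n}(J_\lambda)\le\bar c_{m_n}.
\]
By Lemma \ref{PS} and the equivariant deformation lemma, these are critical values of $J_\lambda$. By the first paragraph they are critical values of $I_\lambda$.

Finally, under either of the additional assumptions, \eqref{neh} or \eqref{alg} shows that all solutions satisfy $I_\lambda(v)\ge\delta\|v\|^2$ with $\delta>0$ independent of $\lambda$. Apply (ii) with $R^2=\bar c_1/\delta$. \qed

\section{Nonexistence of groundstates}\label{S4}
\noindent Here $N=3,4,5$ and $2<p<\min\{4,2^*\}$. Let $\OO=B_r(y)$, and let $\sigma\in C(\overline\OO)$ be nonnegative. By the \emph{Dirichlet problem with charge $\sigma$} we mean the search for critical points in $H^1_0(\OO)$ of the functional $I_\lambda^+$ built with $\sigma$ in place of $\rho$.

\subsection{Explicit solutions in a ball}
Let $\kappa\ge0$, and let $U\in H^1_0(\OO)$ be a positive solution of $-\Delta U+\kappa U=U^q$. There is a positive continuous function $\Phi$ with
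\[
\Phi=\frac1{\omega|x|^{N-2}}\star\frac{U^p}\Phi .
\]
Indeed, for $0<\delta<1$ minimise $\frac12\int|\nabla\Phi|^2-\int U^pL(\Phi)$ in $D^{1,2}(\R^N)$, where $L'(s)=1/\max\{s,\delta\}$. The minimiser is the Newtonian potential of $U^p/\max\{\Phi,\delta\}$, and $\int|\nabla\Phi|^2\le\int U^p$. So $\int U^p(\Phi+1)$ is bounded uniformly in $\delta$. By the Cauchy-Schwarz inequality, $\int U^p/\max\{\Phi,\delta\}$ is bounded below uniformly in $\delta$. Hence $\Phi\ge c>0$ on $\OO$ with $c$ independent of $\delta$, and we take $\delta<c$.

For $t\ge1$ put
\[
s=t^{q-1}-1,\qquad\sigma_t=\frac{\sqrt s}t\,\frac{U^{q-1}}\Phi,\qquad w=tU .
\]
For the charge $\sigma_t$ we have $\phi_w=t\sqrt s\,\Phi$, so that $\sigma_t\phi_w=sU^{q-1}$ and
\[
-\Delta w+\kappa w+\sigma_t\phi_ww=w^q\quad\text{in }\OO.
\]
The corresponding energy is
\begin{equation}\label{en}
\Big(\frac{t^2}4-\Big(\frac1p-\frac14\Big)t^p\Big)\int U^p ,
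\end{equation}
which tends to $-\infty$ as $t\to\infty$ because $p<4$.

\begin{lemma}[\textbf{Nondegenerate solutions of negative energy}]\label{model}
There are $\theta,e_0>0$ with the following property. Given a ball $\OO$ of radius $r\le\theta$ and $\mu>0$, there is a charge $\sigma$ such that, for each $\lambda\in[\mu,(1+\theta)\mu]$, the Dirichlet problem has a nondegenerate solution of energy at most $-e_0r^{-\alpha}$.
\end{lemma}
\begin{proof}
Take the unit ball, $\kappa=0$, and $U$ radial and decreasing. It is well known that $U$ is nondegenerate. Indeed, the regular radial solution $x\cdot\nabla U+\frac2{q-1}U$ of the linearised equation does not vanish on the boundary. For the higher spherical harmonics, $-U'$ is a positive supersolution which does not vanish on the boundary.

By \eqref{hess}, the Hessian at $tU$ has the form $H_0+sH_1$, with $H_0$ and $H_1$ independent of $t$. Here $H_0$ is the Hessian of the local problem, which is invertible, and $H_1$ is compact. So the Hessian is invertible for all but countably many $t$. Fix such a $t$ for which \eqref{en} is negative.

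By the implicit function theorem there are $\theta,e_0>0$ such that, for $r\le\theta$ and $a\in[1,1+\theta]$, the problem
\[
-\Delta v+r^2v+a^2\sigma_t\phi_vv=v_+^q,\qquad v\in H^1_0(B_1),
\]
has a nondegenerate solution of energy at most $-e_0$. Then $r^{-2/(q-1)}v((x-y)/r)$ solves the Dirichlet problem in $B_r(y)$ with $\lambda=a\mu$ and $\sigma(x)=\mu^{-1}r^{-\beta}\sigma_t((x-y)/r)$. The rescaling multiplies the energy by $r^{-\alpha}$.
\end{proof}

\subsection{From the ball to the whole space}
Given $\OO=B_r(y)$ and $\sigma$, let $\mathcal W_n$ be the class of charges $\rho$ satisfying $(\rho_2)$ and
\[
|\rho-\sigma|\le\tfrac1n\ \text{ in }\OO,\qquad\rho\ge n\ \text{ in }\{r+\tfrac1n<|x-y|<2r\}.
\]

\begin{lemma}[\textbf{High walls}]\label{wall}
Let $w\ne0$ solve the Dirichlet problem with parameter $\lambda$ and energy $b$. Let $\rho_n\in\mathcal W_n$ and $\lambda_n\to\lambda$, and let $I^{(n)}$ be the corresponding functionals. Then there are $v_n\to w$ in $L^p(\R^N)$ with $I^{(n)}(v_n)\to b$ and $\|(I^{(n)})'(v_n)\|\to0$. If $w$ is nondegenerate, then for large $n$ the $v_n$ can be taken to be positive solutions.
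\end{lemma}
\begin{proof}
Let $\Psi_n$ be the functional $\Psi_{\lambda_n}$ built with $\rho_n$. Let $\Psi_\infty$ be the functional $\Psi_\lambda$ built with $\sigma$, on $H^1_0(\OO)$. For $u\in L^p(\R^N)$ and $n\le\infty$, let $T_nu$ be the minimiser of $v\mapsto\Psi_n(v)-\int u_+^qv$. By Lemmas \ref{mono} and \ref{tail}, $T_n$ is a well-defined, continuous and compact map of $L^p(\R^N)$. We have $T_\infty w=w$, and for finite $n$ the nonzero fixed points of $T_n$ are positive solutions. Fix $\delta>0$ such that $\delta^{p-2}\|v\|_p^2\le\frac12\|v\|^2$ for all $v\in H^1$.

\smallskip\noindent\textbf{Claim.} \emph{Let $\|u_n-w\|_p\le\delta$ and $v_n=T_nu_n$. Suppose that $u_n=t_nv_n$ outside $\OO$, with $t_n\in[0,1]$. Then $(v_n)$ is relatively compact in $L^p$. If moreover $u_n\to u$ in $L^p$, then $v_n\to T_\infty u$ in $L^p$ and $\Psi_n(v_n)\to\Psi_\infty(T_\infty u)$.}
\smallskip

The sequence $\Psi_n(v_n)$ is bounded. Along a subsequence $v_n\rightharpoonup v$ in $H^1$, and by \eqref{CS}, $v=0$ on $B_{2r}(y)\setminus\OO$. Let $\eta$ be a cut-off function equal to $0$ on $\OO$ and to $1$ outside $B_{2r}(y)$. Testing the equation for $v_n$ with $\eta^2v_n$ gives
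\[
\|\eta v_n\|^2\le\int|\nabla\eta|^2v_n^2+\int_{\R^N\setminus\OO}|u_n|^{p-2}(\eta v_n)^2\le o(1)+\tfrac12\|\eta v_n\|^2 .
\]
Together with Rellich's theorem, this shows that $v_n\to v$ in $L^p(\R^N)$ and $v\in H^1_0(\OO)$. By lower semicontinuity, $\liminf\Psi_n(v_n)\ge\Psi_\infty(v)$. On the other hand, $\Psi_n(z)\to\Psi_\infty(z)$ for each $z\in H^1_0(\OO)$. If $u_n\to u$, the minimality of $v_n$ therefore gives $v=T_\infty u$ and $\Psi_n(v_n)\to\Psi_\infty(v)$. This proves the Claim.

For the first assertion take $u_n=w$ and $t_n=0$. Then $(I^{(n)})'(v_n)=w^q-|v_n|^{q-1}v_n$, which tends to $0$ in $L^{p'}$.

Now let $w$ be nondegenerate. The map $T_\infty$ is of class $C^1$, and $1$ is not an eigenvalue of $T_\infty'(w)$. After decreasing $\delta$, $w$ is the only fixed point of $T_\infty$ in the ball $\{\|u-w\|_p\le\delta\}$, and its Leray-Schauder index is $\pm1$. Suppose that $u_n$ lies in this ball and
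\[
u_n=t_nT_nu_n+(1-t_n)T_\infty u_n,\qquad t_n\in[0,1].
\]
By the Claim, $(u_n)$ is relatively compact and its limit points are fixed by $T_\infty$. Hence $u_n\to w$. So for large $n$ this homotopy has no fixed point on the boundary of the ball, and $T_n$ has a fixed point $v_n$ inside. By the Claim again, $v_n\to w$ and $I^{(n)}(v_n)\to b$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Choose $\mu_j>0$ so that each $\lambda>0$ lies in $\Lambda_j=[\mu_j,(1+\theta)\mu_j]$ for infinitely many $j$. Let $\OO_j$ be the ball with centre $10je_1$ and radius $r_j=2^{-j}\min\{\theta,1\}$, equipped with the charge of Lemma \ref{model} for $\mu=\mu_j$. By Lemma \ref{wall} and the compactness of $\Lambda_j$, there is $n_j>1/r_j$ with the following property. For every $\rho\in\mathcal W_{n_j}$ and $\lambda\in\Lambda_j$, \eqref{E} has a positive solution of energy at most $1-e_0r_j^{-\alpha}$.

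Next, let $(b_j)$ be a sequence having every real number as a limit point. Let $\OO_j'$ be a ball with centre $-10je_1$ and radius $r_j'\le2^{-j}$, and use the explicit solutions with $\kappa=1$. By the Sobolev and H\"older inequalities, $\int U^p\to\infty$ as the radius tends to $0$. By \eqref{en}, we can thus choose $r_j'$ and $t\ge1$ so that $tU$ has energy $b_j$ and $\|tU\|_p>j$. Equip $\OO_j'$ with the charge $\sigma_t$. By Lemma \ref{wall} there is $n_j'>1/r_j'$ such that, for every $\rho$ in the corresponding class $\mathcal W_{n_j'}$, some $v_j$ satisfies
\[
\|v_j\|_p>j,\qquad|I_1(v_j)-b_j|\le1/j,\qquad\|I_1'(v_j)\|\le1/j .
\]

The concentric balls of twice the radii are disjoint and have finite total measure. Choose a smooth $\rho\ge0$ which satisfies the two pointwise conditions defining each of these classes, vanishes on $B_1(0)$, and satisfies $\rho\ge|x|$ outside $B_2(0)$ and the doubled balls. Then $(\rho_1)$ and $(\rho_2)$ hold, so $\rho$ belongs to all the classes. Both assertions follow. \qed

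\section{The coercive case: a priori bounds}\label{S5}
\noindent Here $3<p<\min\{4,2^*\}$. Replacing $\rho$ by $\lambda\rho$, we take $\lambda=1$; all choices below are uniform for $\lambda\in\Lambda$. Let $u$ be a solution of Morse index at most $m$, and let $\phi=\phi_u$. For $S\subset\R^N$ put
\[
\sH(S)=\int_S(|\nabla u|^2+u^2),\quad\sD(S)=\int_S\rho\phi u^2,\quad\sP(S)=\int_S|u|^p,\quad\se=\sH+\sD+\sP .
\]
We omit $S$ when $S=\R^N$. Thus $\sH+\sD=\sP$ and $\se(\R^N)=2\sP$.

The next lemma needs no regularity of $\rho$. It uses a doubling argument in the spirit of \cite{PQS}.

\begin{lemma}[\textbf{Concentration at no more than $m$ points}]\label{conc}
There are $K,\varepsilon_0>0$, depending only on $N,p,m$, and a set $\Sigma$ of at most $m$ points, such that
\[
\se(B_r(y))\le Kr^{-\alpha}\quad\text{whenever}\quad\operatorname{dist}(y,\Sigma)>16r\ \text{ and }\ r^\beta\|\rho\|_{L^\infty(B_{8r}(y))}\le\varepsilon_0 .
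\]
\end{lemma}
\begin{proof}
Let $n_0=n_0(N)$ be such that each ball $B_{2r}(y)$ is covered by $n_0$ balls of radius $r/2$ centred in it. Call $B_{2s}(z)$ \emph{critical} if
\[
\Theta(z,s)>K_1,\qquad\Theta(z,2s)\le4^\alpha n_0K_1,\qquad s^\beta\|\rho\|_{L^\infty(B_{2s}(z))}\le\varepsilon_1 .
\]
Let $\eta$ be a standard cut-off function, supported in a critical ball and equal to $1$ on $B_s(z)$. By the H\"older and Hardy-Littlewood-Sobolev inequalities, and since $4N/(N+2)<p$,
\begin{multline}\label{neg}
\int u^2|\nabla\eta|^2+2(m+1)\B(\eta u^2,\eta u^2)-(p-2)\int\eta^2|u|^p\\
\le s^{-\alpha}\big(cK_1^{2/p}+c(m+1)\varepsilon_1^2K_1^{4/p}-(p-2)K_1\big).
\end{multline}
We fix $K_1$ large and then $\varepsilon_1$ small, so that this is negative.

Testing the equation with $\eta^2u$ shows that, for any test function $\eta$,
\[
I_1''(u)[\eta u,\eta u]=\int u^2|\nabla\eta|^2+2\B(\eta u^2,\eta u^2)-(p-2)\int\eta^2|u|^p .
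\]
Also $\B(\sum f_i,\sum f_i)\le(m+1)\sum\B(f_i,f_i)$ for sums of $m+1$ terms. By \eqref{neg}, $m+1$ disjoint critical balls would give an $(m+1)$-dimensional negative subspace. So there are at most $m$ disjoint critical balls.

The radii of critical balls are bounded below, because $\Theta(z,s)\le s^\alpha\sP$. Select successively a critical ball disjoint from those already chosen, with radius at most twice the infimum of the available radii. The process stops after at most $m$ steps, and we let $\Sigma$ be the set of centres. Each critical ball $B_{2s}(z)$ then meets a selected ball of radius at most $4s$.

Suppose that $\Theta(y,r)>K_1$ and $r^\beta\|\rho\|_{L^\infty(B_{4r}(y))}\le\varepsilon_1$. If $B_{2r}(y)$ is not critical, then $\Theta(y',r/2)>K_1$ for some $y'\in B_{2r}(y)$, by the choice of $n_0$. Iterating, we reach after finitely many steps a critical ball $B_{2s}(z)\subset B_{4r}(y)$ with $s\le r$. Hence $\operatorname{dist}(y,\Sigma)\le8r$.

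Under the hypotheses of the lemma, with $\varepsilon_0=2^{-\beta}\varepsilon_1$, we therefore have $\Theta(y,2r)\le K_1$. Testing the equation with $\eta^2u$, for a cut-off between $B_r(y)$ and $B_{2r}(y)$, gives the bound on $\se(B_r(y))$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
We may assume $\sP\ge1$. Let $R_0$ be so large that $(\rho_3)$ or $(\rho_4)$ applies on $\{|x|\ge R_0\}$; it will be fixed later. We write $K'$ for constants which may depend on $R_0$ and $\rho$, but not on $u$. The constants $c$ will not depend on $R_0$, nor on the parameters $\theta,\delta,n,\kappa$ below.

\smallskip\noindent\textbf{Step 1: the inner region.}
Choose $R_1\in[R_0+2,R_0+5m+2]$ such that $\Sigma$ misses $\{R_1-2<|x|<R_1+3\}$. Put
\[
\mathcal A=\{R_1\le|x|\le R_1+1\},\qquad\Omega=\{|x|>R_1+1\},\qquad B=B_{R_1+1}(0).
\]
Let $\chi$ be a radial cut-off function with $\chi=0$ on $B_{R_1}(0)$, $\chi=1$ on $\Omega$ and $|\nabla\chi|\le2$. Lemma \ref{conc} gives $\se(\mathcal A)\le K'$. We claim that
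\begin{equation}\label{core}
\sD(B)\le K'\sP^\tau\qquad\text{for some }\tau=\tau(N,p)\in(0,1).
\end{equation}

Let $d=\operatorname{dist}(\cdot,\Sigma)$ and $t_0=\sP^{-1/\alpha}\le1$. Lemma \ref{conc} and a covering argument give
\[
\sP(B\cap\{d\ge1\})\le K',\qquad\sP(B\cap\{t\le d\le2t\})\le K't^{-\alpha}\quad(0<t\le1).
\]
Trivially $\sP(\{d\le t_0\})\le t_0^{-\alpha}$. Let $s=4N/(N+2)$ and $\alpha'=\max\{\alpha-2\beta,\alpha/2\}<\alpha$. By H\"older's inequality, the $L^s$ norm of $u$ on $B\cap\{t\le d\le2t\}$ is at most $K't^{(2\beta-\alpha)/4}\le K't^{-\alpha'/4}$. The same bound, with $t=t_0$, holds on $\{d\le t_0\}$. Summing over dyadic $t\in[t_0,1]$, we get $\|u\|_{L^s(B)}\le K'\sP^{\alpha'/(4\alpha)}$. Since $\|\phi\|_{2^*}\le c\sD^{1/2}$,
\[
\sD(B)\le K'\|\phi\|_{2^*}\|u\|_{L^s(B)}^2\le K'\sP^{\frac12+\frac{\alpha'}{2\alpha}},
\]
which is \eqref{core}.

\smallskip\noindent\textbf{Step 2: reduction to the outer region.}
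In the case of $(\rho_4)$ set $k=0$. It suffices to show that, for each $\theta\in(0,1)$, the radius $R_0$ can be chosen so that
\begin{equation}\label{goal}
\frac{N-2}2\sH(\Omega)+\frac{N+2+2k}4\sD(\Omega)-\frac Np\sP(\Omega)\le c\theta\sP+K'\sP^\tau .
\end{equation}
Indeed, testing the equation with $\chi u$ gives $|\sP(\Omega)-\sH(\Omega)-\sD(\Omega)|\le K'$. Together with \eqref{core} and \eqref{goal}, this yields $a_k\sD-a_*\sH\le c\theta\sP+K'\sP^\tau$. By \eqref{alg}, $I_1(u)\ge(\delta_0-c\theta)\sP-K'\sP^\tau$, and the theorem follows on taking $\theta$ small.

\smallskip\noindent\textbf{Step 3: the case $(\rho_3)$.}
Apply Lemma \ref{PL} with $X=\chi x$ and $g=k\chi$. On the left, $\mathcal A$ contributes at most $K'$ in absolute value. In the double integral, $\Omega\times\Omega$ contributes at most $\sD(\Omega)$, and the remaining pairs at most $K'\sD(B)$. By \eqref{core}, this gives \eqref{goal}.

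\smallskip\noindent\textbf{Step 4: the case $(\rho_4)$.}
Now $N=3$. On $\{|x|\ge R_0\}$ we introduce the natural length and amplitude
\[
\ell=\rho^{-1/\beta},\qquad M=\ell^{-2/(p-2)}=\rho^{1/(p-3)} .
\]
By $(\rho_4)$, $\nabla\ell\to0$ at infinity. By $(\rho_2)$, it follows that $\ell\to0$ as well. Given $\theta$, we choose in this order:
\begin{itemize}
\item $\delta\in(0,1)$ with $\delta^{p-3}\le\theta$;
\item $n\in\N$ with $\delta^{-4}\le n\theta^2$;
\item $\kappa\le2^{-n-2}$ with $\kappa\delta^{1-p/2}\le\theta$;
\item $R_0$ such that $|\nabla\ell|\le\kappa$ and $2^{n+1}\ell\le1$ on $\{|x|\ge R_0\}$.
\end{itemize}
For $|y|\ge R_1$ we then have $\frac12\ell(y)\le\ell\le2\ell(y)$ on the ball of centre $y$ and radius $2^{n+1}\ell(y)$. Consider the open set
\[
Z=\{x:|x|>R_1,\ |u(x)|>\delta M(x)\}.
\]
We show that $Z$ carries almost all the energy in $\Omega$, and that locally it has small projections on the coordinate axes.

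\smallskip\noindent\textbf{Claim 1.} $\se(\Omega\setminus Z)\le c\theta\sP+K'$.
\smallskip

Test the equation with $\chi T$, where $T=\operatorname{sign}(u)\min\{|u|,\delta M\}$. Since $3<p<4$,
\[
|u|^{p-1}|T|\le(\delta M)^{p-3}|u|^3=\delta^{p-3}\rho|u|^3,
\]
and $\int\rho|u|^3\le\sP$ by \eqref{CS}. On $Z$ we have $|\nabla T|=\delta|\nabla M|\le c\delta\kappa M^{p/2}\le c\kappa\delta^{1-p/2}|u|^{p/2}$. Outside $Z$ we have $\chi T=\chi u$. Therefore
\[
\se(\Omega\setminus Z)\le2\delta^{p-3}\sP+c\kappa\delta^{1-p/2}\int|\nabla u||u|^{p/2}+c\,\se(\mathcal A),
\]
and Claim 1 follows.

Let $\pi_1,\pi_2,\pi_3$ be the coordinate projections. For $y\in\Omega$ set
\[
\Pi(y,R)=\frac1{R\ell(y)}\sum_{i=1}^3\big|\pi_i\big(Z\cap B_{R\ell(y)}(y)\big)\big| .
\]
This is a lower semicontinuous function of $y$.

\smallskip\noindent\textbf{Claim 2.} $\sum_{\nu=1}^n\Pi(y,2^\nu)\le c\delta^{-4}$ for every $y\in\Omega$.
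\smallskip

Write $\ell,M$ for $\ell(y),M(y)$. Let $\{y_j\}$ be a maximal $\ell$-separated family among the points of $Z\cap B_{2^n\ell}(y)$ at distance at least $\ell$ from $\Sigma$. Let $r=c_0\ell$, where $c_0<1/16$ satisfies $(2c_0)^\beta\le\varepsilon_0$. By Lemma \ref{conc}, $\se(B_r(y_j))\le c\ell^{-\alpha}$. Since $y_j\in Z$, \eqref{moser} gives
\[
Q_j:=\int_{B_r(y_j)}\rho u^2\ge c\delta^2\rho(y)M^2\ell^3=c\delta^2\ell^{(1-\alpha)/2}.
\]
The balls $B_r(y_j)$ are disjoint. So for each $i$,
\[
\sum_j\frac{Q_iQ_j}{4\pi(\ell+|y_i-y_j|)}\le\sD(B_r(y_i))\le c\ell^{-\alpha}.
\]
Take for $y_i$ a point of the family nearest to $y$, so that $|y_i-y_j|\le2|y-y_j|$. We obtain
\[
\sum_j\frac{\ell}{\ell+|y-y_j|}\le c\delta^{-4},
\]
which is trivially true if the family is empty. The set $Z\cap B_{2^\nu\ell}(y)$ is covered by the balls of radius $\ell$ centred at the points of $\Sigma$ and at those $y_j$ with $|y_j-y|<2^{\nu+1}\ell$. Hence
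\[
\Pi(y,2^\nu)\le6\cdot2^{-\nu}\big(m+\#\{j:|y_j-y|<2^{\nu+1}\ell\}\big),
\]
and summing over $\nu$ proves Claim 2.

Integrating Claim 2 against $\se$, we find $R=2^\nu\le2^n$ with $\int_\Omega\Pi(\cdot,R)\,d\se\le c\theta^2\sP$. Thus the set $Y=\{y\in\Omega:\Pi(y,R)>\theta\}$ satisfies
\begin{equation}\label{bad}
\se(Y)\le c\theta\sP .
\end{equation}

We now build the vector field; the use of projections recalls the constructions for null sets in \cite{ACP}. The function $R\ell$ has gradient at most $1/4$. By the Whitney construction, $\{|x|\ge R_1\}$ has a locally finite cover of bounded overlap by balls $B^j$ with centres $z_j$ in this set and radii $R\ell(z_j)/10$. There is a subordinate Lipschitz partition of unity $(\eta_j)$ with $|\nabla\eta_j|\le c/(R\ell(z_j))$. If $B^j$ meets $\Omega\setminus Y$, define
\[
X^j_i(x)=\big|\pi_i(Z\cap B^j)\cap(-\infty,x_i)\big|,\qquad i=1,2,3 .
\]
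Otherwise put $X^j=0$. If $y\in B^j\cap(\Omega\setminus Y)$, then $B^j\subset B_{R\ell(y)}(y)$, and so $|X^j|\le c\theta R\ell(z_j)$. The matrix $DX^j$ is diagonal with entries in $\{0,1\}$. When $B^j$ meets $\Omega\setminus Y$, it is the identity on $Z\cap B^j$.

Set $X=\chi\sum_j\eta_jX^j$. Using $R\ell\le1$ and $R\kappa\le1$, we find
\[
DX=\chi\sum_j\eta_jDX^j+O(\theta),\qquad|X\cdot\nabla\rho|\le c\theta\rho .
\]
In particular $|DX|\le c$ everywhere, $|DX-\mathrm{Id}|\le c\theta$ on $(Z\cap\Omega)\setminus Y$, and
\[
(X(x)-X(y))\cdot(x-y)\le(1+c\theta)|x-y|^2\qquad\text{for all }x,y.
\]
Apply Lemma \ref{PL} with $g=-c\theta$. By Claim 1 and \eqref{bad}, its left-hand side is at least
\[
\tfrac12\sH(\Omega)+\tfrac32\sD(\Omega)-\tfrac3p\sP(\Omega)-c\theta\sP-K' .
\]
Its right-hand side is at most $\frac14(1+c\theta)(\sD(\Omega)+\sD(B))$. By \eqref{core}, this gives \eqref{goal} with $N=3$ and $k=0$. \qed

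\section{The coercive case: multiplicity results}\label{S6}
\noindent We assume $(\rho_2)$ and $q>2$, and write $c_m(\lambda)=c_m(I_\lambda)$. By Lemma \ref{lev}, these levels are finite and tend to $+\infty$ as $m\to\infty$. They are nondecreasing in $\lambda$. They are also right-continuous, since a map in $\Gamma_m(I_\lambda)$ belongs to $\Gamma_m(I_{\lambda'})$ for $\lambda'$ close to $\lambda$.

\begin{proposition}[\textbf{Monotonicity trick with Morse index}]\label{MT}
Let $q<3$, $m\ge1$ and $0<\lambda<\lambda'$. There are $\bar\lambda\in[\lambda,\lambda']$ and a critical point $u$ of $I_{\bar\lambda}$, of Morse index at most $m$, such that
\[
c_m(\lambda)\le I_{\bar\lambda}(u)\le c_m(\lambda'),\qquad D(u)\le4\,\frac{c_m(\lambda')-c_m(\lambda)}{\lambda'^2-\lambda^2}.
\]
For $m=1$, $u$ can be taken positive.
\end{proposition}
\begin{proof}
\textbf{Step 1: a finite-dimensional problem.}
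Fix $n\in\N$, and take $\gamma_0\in\Gamma_m(I_{\lambda'})$ with $\max I_{\lambda'}\circ\gamma_0<c_m(\lambda')+1/n$. By uniform approximation we may assume that $\gamma_0$ takes values in a finite-dimensional subspace $V_n$. We enlarge $V_n$ so that it contains the first $n$ terms of a fixed dense sequence in $E$, and give it the $H^1$ scalar product. For $\mu\in[\lambda^2,\lambda'^2]$ and $u\in V_n$ let
\[
f_\mu(u)=I_{\sqrt\mu}(u)+\frac{\mu\varepsilon}4\|u\|^4+\langle Au,u\rangle ,
\]
where $\varepsilon>0$ and $A$ is symmetric and positive definite. We take $\varepsilon$ and $\|A\|$ less than $1/n$, and so small that $f_{\lambda'^2}\circ\gamma_0$ is negative on $\partial\mathbb B^m$ and less than $c_m(\lambda')+1/n$ on $\mathbb B^m$. Since $p<4$, the functions $f_\mu$ are coercive, uniformly in $\mu$.

The map $(A,u)\mapsto\nabla f_\mu(u)$ is a $C^1$ submersion on $\{u\neq0\}$. By the theorems of Sard and Fubini, we can choose $A$ so that, for almost every $\mu$, all nonzero critical points of $f_\mu$ are nondegenerate.

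Let $b(\mu)$ be the infimum of $\max f_\mu\circ\gamma$ over the odd continuous maps $\gamma:\mathbb B^m\to V_n$ which agree with $\gamma_0$ on $\partial\mathbb B^m$. Then $b$ is nondecreasing, and $0<c_m(\lambda)\le b\le c_m(\lambda')+1/n$. So there is $\mu\in(\lambda^2,\lambda'^2)$ at which the nondegeneracy holds, $b$ is differentiable, and
\begin{equation}\label{der}
b'(\mu)\le\frac{c_m(\lambda')-c_m(\lambda)+1/n}{\lambda'^2-\lambda^2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a critical point of low index.}
The function $f_\mu$ has finitely many critical points with values in $[c_m(\lambda),c_m(\lambda')+1]$. For $\nu$ near $\mu$ they continue to $C^1$ branches $z_i(\nu)$ of nondegenerate critical points of $f_\nu$, each of constant index. These branches contain all critical points of $f_\nu$ with values in that interval.

We claim that $b(\nu)=f_\nu(z_i(\nu))$ for some $i$ of index at most $m$. By Morse theory \cite{Ch}, for small $\epsilon>0$ the set $\{f_\nu\le b(\nu)+\epsilon\}$ retracts, by an odd deformation, onto $\{f_\nu\le b(\nu)-\epsilon\}$ with pairs of opposite cells attached. The dimensions of these cells are the indices of the critical points at the level $b(\nu)$. If all of them exceeded $m$, an almost optimal $\gamma$ could be pushed off the cells, remaining odd and unchanged on $\partial\mathbb B^m$. This would contradict the definition of $b(\nu)$.

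The same $i$ occurs along a sequence $\nu\to\mu$ with $\nu\ne\mu$. Hence $u_n:=z_i(\mu)$ has index at most $m$, and
\[
f_\mu(u_n)=b(\mu),\qquad b'(\mu)=\partial_\mu f_\mu(u_n)=\tfrac14\big(D(u_n)+\varepsilon\|u_n\|^4\big).
\]

\smallskip\noindent\textbf{Step 3: passage to the limit.}
We have
\[
b(\mu)=f_\mu(u_n)-\frac1pf_\mu'(u_n)u_n\ge\Big(\frac12-\frac1p\Big)\|u_n\|^2-\Big(\frac1p-\frac14\Big)4\mu\,b'(\mu).
\]
By \eqref{der}, $(u_n)$ is bounded in $E$. Along a subsequence, $u_n\rightharpoonup u$ and $\mu=\mu_n\to\bar\lambda^2$. The two perturbation terms, with their first and second derivatives, are $O(1/n)$ at $u_n$.

Choose $v_n\in V_n$ with $v_n\to u$ in $E$. Testing with $u_n-v_n$ and using \eqref{Splus}, we get $u_n\to u$ in $E$. So $u$ is a critical point of $I_{\bar\lambda}$ satisfying the stated bounds. If $I_{\bar\lambda}''(u)$ were negative definite on a space of dimension $m+1$, then approximating a basis in $V_n$ would show that $u_n$ has index at least $m+1$ for large $n$. Hence the index of $u$ is at most $m$.

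For $m=1$, repeat the argument with $I^+$ and with paths joining $0$ to $\gamma_0(1)$, disregarding symmetry. The resulting $u$ is positive, and the Hessians of $I^+_{\bar\lambda}$ and $I_{\bar\lambda}$ agree at $u$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
It suffices to show that each $c_m(\lambda)$ is a critical value, attained by a positive solution when $m=1$.

Let $q\ge3$. Then $I_\lambda$ satisfies the Palais-Smale condition at all levels \cite[Lemma 4.2]{DMT}, so each $c_m(\lambda)$ is critical by the equivariant deformation lemma. A positive solution at the level $c_1(\lambda)$ is given by \cite[Theorem 1.2]{DMT}.

Let $q<3$. Apply Proposition \ref{MT} with $\lambda'=\lambda+1/n$. By right-continuity, we obtain $\lambda_n\to\lambda$ and critical points $u_n$ of $I_{\lambda_n}$, of index at most $m$, with $I_{\lambda_n}(u_n)\to c_m(\lambda)$. Under $(\rho_3)$ or $(\rho_4)$, Theorem \ref{T4} and \eqref{neh} show that $(u_n)$ is bounded in $E$.

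Without these conditions, suppose that all the monotone functions $c_m$ are differentiable at $\lambda$, which is true for almost every $\lambda$. Then $D(u_n)$ is bounded by Proposition \ref{MT}, and $(u_n)$ is again bounded by \eqref{neh}.

In both cases, by \eqref{Splus}, a subsequence converges to a solution at the level $c_m(\lambda)>0$. For $m=1$ the limit is nonnegative and nontrivial, hence positive. \qed

\section*{Appendix A: Proof of Lemma \ref{PL}}
Suppose first that $X$ has compact support. Multiply \eqref{E} by $X\cdot\nabla u$ and integrate by parts, which the regularity of $u$ and $\phi_u$ permits. We obtain
\begin{multline*}
\int\Big[\frac{\operatorname{div}X}2\Big(|\nabla u|^2+u^2+\lambda^2\rho\phi_uu^2-\frac2p|u|^p\Big)-\nabla u\cdot DX\,\nabla u+\frac{\lambda^2}2(X\cdot\nabla\rho)\phi_uu^2\Big]\\
=-\frac{\lambda^2}2\int\rho u^2\,X\cdot\nabla\phi_u=\frac{(N-2)\lambda^2}2\iint\frac{X(x)\cdot(x-y)}{\omega|x-y|^N}\,\rho u^2(x)\,\rho u^2(y)\,dx\,dy .
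\end{multline*}
The last integral converges absolutely, because $\rho u^2$ and $\phi_u$ are locally bounded. Symmetrising in $x$ and $y$ and using $X\cdot\nabla\rho\ge g\rho$ gives the assertion.

For general $X$, apply this to $\zeta(x/L)X$ and $\zeta(x/L)g$, where $\zeta\ge0$ is a test function equal to $1$ near the origin. These fields are Lipschitz uniformly in $L\ge1$, so dominated convergence allows us to let $L\to\infty$. \qed

\end{document}
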